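\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\wt{\operatorname{wt}}
\def\tr{{\operatorname{tr}}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Sp{\operatorname{Sp}}
\def\Orth{\operatorname{O}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakm{\mathfrak{m}}
\def\NN{\mathbb{N}}
\def\1{\mathbf{1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}

\begin{document}
\title[Purity for classical invariant rings]{A short proof of the purity theorem\\ for classical invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Determinantal rings, Pfaffian rings, symmetric determinantal rings, and Pl\"ucker coordinate rings sit naturally inside polynomial rings. Hochster, Jeffries, Pandey, and Singh determined when these embeddings are pure over a field of positive characteristic. Their proof rests on the Cohen-Macaulay property of the components of the nullcones.

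We give a short proof of the full theorem that needs no information about these components. In all four families, the failure of purity comes from one elementary vanishing criterion for local cohomology, whose hypotheses are checked by row and column operations. The pure cases are settled by explicit specializations and retractions.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field, and let $d,m,n,t$ be positive integers. This paper concerns four inclusions $R\subseteq S$ from classical invariant theory. Below, $Y$ and $Z$ are matrices of indeterminates.

\subsection*{(a)}
For $Y$ of size $m\times t$ and $Z$ of size $t\times n$, the \emph{determinantal ring} $R=K[YZ]$ lies in $S=K[Y,Z]$. It is fixed by the substitutions $(Y,Z)\mapsto(YM^{-1},MZ)$ with $M\in\GL_t(K)$.

\subsection*{(b)}
For $Y$ of size $2t\times n$ and $\Omega=\left(\begin{smallmatrix}0&\1_t\\-\1_t&0\end{smallmatrix}\right)$, the \emph{Pfaffian ring} $R=K[Y^\tr\Omega Y]$ lies in $S=K[Y]$. It is fixed by $Y\mapsto MY$ with $M\in\Sp_{2t}(K)$.

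\subsection*{(c)}
For $Y$ of size $d\times n$, the \emph{symmetric determinantal ring} $R=K[Y^\tr Y]$ lies in $S=K[Y]$. It is fixed by $Y\mapsto MY$ with $M\in\Orth_d(K)$.

\subsection*{(d)}
For $Y$ of size $d\times n$ with $d\le n$, the size $d$ minors of $Y$ generate the \emph{Pl\"ucker coordinate ring} $R$ inside $S=K[Y]$. It is fixed by $Y\mapsto MY$ with $M\in\SL_d(K)$.

\medskip

In characteristic zero, $R$ is the full invariant ring of a linearly reductive group, and the Reynolds operator splits the inclusion. The answer in positive characteristic is due to Hochster, Jeffries, Pandey, and Singh:

\begin{theorem}[{\cite[Theorem~1.1]{HJPS}}]
\label{theorem:main}
Suppose $K$ has characteristic $p>0$. For the four inclusions above, the respective conditions below are necessary and sufficient for $R\subseteq S$ to be pure:
\begin{enumerate}[\quad\rm(a)]
\item $t=1$ or $\min\{m,n\}\le t$;
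\item $n\le t+1$;
\item $d=1$; or $d=2$ and $p$ is odd; or $p=2$ and $n\le(d+1)/2$; or $p$ is odd and $n\le(d+2)/2$;
\item $d=1$ or $d=n$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. The hard part is necessity, which we deduce, as in~\cite{HJPS}, from the vanishing of $H^{\dim R}_{\frakm_R}(S)$, where $\frakm_R$ is the homogeneous maximal ideal of $R$. In that paper the vanishing is obtained from a theorem of Peskine and Szpiro~\cite{PS} and Mayer-Vietoris sequences, once the components of the nullcone $V(\frakm_RS)$, and suitable intersections of them, are known to be Cohen-Macaulay. This takes the perfection of determinantal ideals~\cite{HE} in case~(d), the theory of varieties of complexes~\cite{Huneke} in case~(a), and, in cases~(b) and~(c), the construction of principal radical systems, which fills most of~\cite{HJPS}. Batavia, Maithani, and Mohana Sundaram~\cite{BMS} recently used the same method for other representations of the special linear group. We know of no other proof of Theorem~\ref{theorem:main}.

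We replace all of these ingredients by a single criterion. Let $S$ be a polynomial ring over $K$, graded by giving each variable a nonnegative integer \emph{weight}; weight zero is allowed. Let $R$ be a subalgebra. Call a variable $a$ a \emph{shear variable} if there are a variable $b$ with $\wt b>\wt a$, and an $R$-algebra homomorphism $\sigma\colon S\to S[\tau]$, where $\tau$ is an indeterminate, such that
\[
\sigma(a)=a,\qquad \sigma(b)=b+\tau a,\qquad \sigma(s)\equiv s\bmod\tau\quad\text{for all }s\in S.
\]
In the applications, $\sigma$ comes from a copy of the additive group inside the classical group.

\begin{theorem}
\label{theorem:criterion}
Let $S$ be a polynomial ring in finitely many variables over an algebraically closed field $K$ of characteristic $p>0$, with weights as above. Let $R$ be a $K$-subalgebra generated by finitely many homogeneous elements of positive weight, and set $H=H^{\dim R}_{\frakm_R}(S)$. Suppose that
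\begin{enumerate}[\quad\rm(1)]
\item the localization $H_y$ is zero for each variable $y$, and
\item the ideal of $S$ generated by the shear variables contains a nonzero element of $R$.
\end{enumerate}
Then $H=0$, and $R\subseteq S$ is not pure.
\end{theorem}

The proof, in \S\ref{sec:criterion}, takes about a page. Cases (a)--(d) of Theorem~\ref{theorem:main} are then Theorems~\ref{theorem:gl}, \ref{theorem:sp}, \ref{theorem:o}, and~\ref{theorem:sl}. Besides linear algebra, we use only the textbook facts on local cohomology recalled in \S\ref{sec:pure}, and the dimensions of Grassmannians and of varieties of matrices of bounded rank. The structure theorems for nullcones, \cite[Theorems~1.2 and~1.3]{HJPS}, are of independent interest; they are neither used nor reproved here.

Several steps have precedents. Lemma~\ref{lemma:weights} is a weighted form of a result on socle degrees due to Y.~Zhang~\cite[Theorem~3.4]{Zhang}, see also Ma and W.~Zhang~\cite[Theorem~1.2]{MZ}; we prove it directly. Inverting an entry in order to shrink a matrix is a standard device~\cite[Proposition~2.4]{BV}, applied to local cohomology in~\cite{Witt, LSW} and to nullcones in~\cite{JPSW}. From~\cite{HJPS} we take the idea of deleting columns, the passage from symmetric to alternating matrices in characteristic two, the specialization used in case~(a), and the explanations of purity for $t=1$ in~(a) and $d\le2$ in~(c). What is new is Theorem~\ref{theorem:criterion}, and its use in place of the Cohen-Macaulay property.

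\subsection*{Notation:}
For a matrix $M$, we write $K[M]$ and $(M)$ for the algebra and the ideal that its entries generate, and $I_k(M)$ for the ideal of its size $k$ minors. The identity matrix of size $k$ is $\1_k$. From now on $K$ has characteristic $p>0$, and $q$ denotes a power of $p$.

\section{Pure extensions and local cohomology}
\label{sec:pure}

A ring map $R\to S$ is \emph{pure} if it stays injective after tensoring with any $R$-module. Maps that split $R$-linearly are pure, as are faithfully flat maps. Purity is preserved by composition and base change, and if a composition $R\to S\to T$ is pure, then so is $R\to S$. In particular, purity may be proved after specializing the variables of $S$.

It also follows that $R\to S$ is pure precisely if $R\otimes_K\overline{K}\to S\otimes_K\overline{K}$ is pure. \emph{We therefore assume that $K$ is algebraically closed.}

\begin{lemma}
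\label{lemma:columns}
In cases {\rm(b)} and {\rm(c)}, if $R\subseteq S$ is pure, then so is the inclusion $R'\subseteq S'$ obtained by deleting some columns of $Y$.
\end{lemma}

\begin{proof}
Setting those columns to zero retracts $R$ onto $R'$. So $R'\subseteq R\subseteq S$ is pure, and this map factors through $S'$.
\end{proof}

For the following facts, see~\cite[\S\S3.5--3.6]{BH}. Let $\fraka$ be an ideal of a Noetherian ring $T$, with the same radical as $(f_1,\dots,f_N)$. The modules $H^k_\fraka(M)$ are the cohomology of the \v Cech complex of $M$ on $f_1,\dots,f_N$. Hence they commute with localization, agree with $H^k_{\fraka T'}(M)$ when $M$ is a module over a Noetherian $T$-algebra $T'$, and vanish for $k>N$. Moreover,
\begin{equation}
\label{equation:top}
H^N_\fraka(M)\ =\ M\otimes_TH^N_\fraka(T)\ =\ \varinjlim_q M/(f_1^q,\dots,f_N^q)M,
\end{equation}
where $s\in M$, at stage $q$ of the limit, represents the class $[s/(f_1\cdots f_N)^q]$.

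\begin{lemma}
\label{lemma:base:change}
Let $\fraka$ be an ideal of $T$ generated by $N$ elements, with $H^N_\fraka(T)=0$. Let $T'$ be a Noetherian $T$-algebra, and $\frakb$ an ideal of $T'$ with the same radical as $\fraka T'+(g_1,\dots,g_k)$, where $k\ge0$. Then $H^{N+k}_\frakb(T')=0$.
\end{lemma}

\begin{proof}
The \v Cech complex on the $N+k$ elements is the tensor product of two \v Cech complexes, so its top cohomology is $H^N_\fraka(T)\otimes_TH^k_{(g_1,\dots,g_k)}(T')$.
\end{proof}

Now let $R$ be a finitely generated $\NN$-graded domain over $R_0=K$, of dimension $N$. It has a homogeneous system of parameters, so for each $R$-algebra $T$, the ideal $\frakm_RT$ is generated up to radical by $N$ elements. Grothendieck's nonvanishing and vanishing theorems say that $H^N_{\frakm_R}(R)\neq0$, and that $H^N_{\frakm_R}(R/rR)=0$ for each nonzero $r\in R$. By~\eqref{equation:top}, these give
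\begin{align}
\label{equation:obstruction}
H^N_{\frakm_R}(S)&\neq0 &&\text{if $R\to S$ is pure},\\
\label{equation:divisible}
H^N_{\frakm_R}(R)&=rH^N_{\frakm_R}(R) &&\text{for each nonzero $r\in R$}.
\end{align}

\section{The vanishing criterion}
\label{sec:criterion}

In this section $S=K[y_1,\dots,y_\ell]$, and homogeneity refers to fixed nonnegative weights on the variables. We first show that hypothesis~(1) of Theorem~\ref{theorem:criterion} bounds the weights in~$H$.

\begin{lemma}
\label{lemma:weights}
Let $I=(f_1,\dots,f_N)$, where the $f_i\in S$ are homogeneous, and set $H=H^N_I(S)$. If $H_{y_i}=0$ for each $i$, then every homogeneous element of $H$ of positive weight is zero.
\end{lemma}

\begin{proof}
Suppose $h\neq0$ is homogeneous of positive weight. A power of each variable kills $h$, so after multiplying by a monomial we may assume that $y_ih=0$ for each $i$; the weight remains positive. Set $I^{[q]}=(f_1^q,\dots,f_N^q)$. By~\eqref{equation:top}, for each large $q$ there is a homogeneous $s\in S$ with
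\[
h=[s/(f_1\cdots f_N)^q],\qquad s\notin I^{[q]},\qquad y_is\in I^{[q]}\ \text{ for each }i.
\]

Each $g\in S$ has a unique expression $g=\sum_\mu g_\mu^q\,\mu$, where $g_\mu\in S$ and $\mu$ runs over the monomials with all exponents less than $q$. One has $g\in I^{[q]}$ precisely if every $g_\mu$ lies in $I$. Choose $\mu$ with $s_\mu\notin I$. If some $y_i$ had exponent less than $q-1$ in $\mu$, then $(y_is)_{y_i\mu}=s_\mu$, contradicting $y_is\in I^{[q]}$. Thus $\mu=(y_1\cdots y_\ell)^{q-1}$.

Some monomial of $s$ is therefore a $q$-th power times $(y_1\cdots y_\ell)^{q-1}$, so
\[
\wt h\ \equiv\ \wt s\ \equiv\ -\wt(y_1\cdots y_\ell)\pmod q.
\]
The positive integer $\wt h+\wt(y_1\cdots y_\ell)$ is then divisible by every large $q$, a contradiction.
\end{proof}

Hypothesis~(2) lets us reach the generators of $H$ from elements of arbitrarily large weight.

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
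Set $E=H^{\dim R}_{\frakm_R}(R)$, so that $H=S\otimes_RE$ as graded modules. In view of~\eqref{equation:obstruction}, it suffices to show that $1\otimes\eta=0$ for each homogeneous $\eta\in E$. Fix $q$ with $\wt\eta+q-1>0$.

Taking homogeneous components in~(2), we find a nonzero homogeneous element
\[
r\ =\ a_1u_1+\dots+a_ku_k
\]
of $R$, where each $a_j$ is a shear variable and $u_j\in S$ is homogeneous of weight $\wt r-\wt a_j$. Let $b_j$ and $\sigma_j$ be the variable and the homomorphism attached to $a_j$. Define $D_j\colon S\to S$ by
\[
D_j(s)\ =\ \text{the coefficient of $\tau^{q-1}$ in $\sigma_j(s)$}.
\]
This map is $R$-linear, since $\sigma_j$ is. Set $g_j=a_jb_j^{q-1}u_j^q$. As $q$ is a power of the characteristic, $\sigma_j(u_j^q)\equiv u_j^q\bmod\tau^q$, and hence
\[
\sigma_j(g_j)\ \equiv\ a_j(b_j+\tau a_j)^{q-1}u_j^q\pmod{\tau^q}.
\]
It follows that $D_j(g_j)=a_j^qu_j^q$, so
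\begin{equation}
\label{equation:key}
D_1(g_1)+\dots+D_k(g_k)\ =\ r^q.
\end{equation}

By~\eqref{equation:divisible}, we may write $\eta=r^q\xi$ with $\xi\in E$ homogeneous of weight $\wt\eta-q\wt r$. The element $g_j\otimes\xi$ of $H$ has weight
\[
\wt\eta+(q-1)(\wt b_j-\wt a_j)\ >\ 0.
\]
It is thus zero by~(1) and Lemma~\ref{lemma:weights}, applied to a homogeneous system of parameters for~$R$. Each $D_j\otimes1$ is an endomorphism of $S\otimes_RE$, and we conclude that
\[
1\otimes\eta\ =\ r^q\otimes\xi\ =\ \sum_j(D_j\otimes1)(g_j\otimes\xi)\ =\ 0.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{theorem:criterion} fails in characteristic zero, where~\eqref{equation:key} is unavailable. For the maximal minors of a $d\times n$ matrix with $1<d<n$, the verification of~(1) and~(2) in the next section works over any field, yet in characteristic zero $H$ is the injective hull of the residue field of $S$ at the origin, by Witt~\cite{Witt}.
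\end{remark}

\section{Pl\"ucker coordinate rings}

Let $R\subseteq S$ be as in~(d). Then $R$ is the coordinate ring of the affine cone over a Grassmannian of dimension $d(n-d)$, so $\dim R=d(n-d)+1$.

\begin{theorem}
\label{theorem:sl}
The inclusion {\rm(d)} is pure if and only if $d=1$ or $d=n$.
\end{theorem}

\begin{proof}
If $d=1$ then $R=S$. If $d=n$, specialize $Y$ to the diagonal matrix with entries $y,1,\dots,1$. The composition $R\to S\to K[y]$ is an isomorphism, so $R\subseteq S$ is pure.

Suppose $1<d<n$; we check the hypotheses of Theorem~\ref{theorem:criterion}. Give weight $1$ to the first row of $Y$ and weight $0$ to the others, so that each size $d$ minor has weight $1$.

(1) Let $y$ be an entry of $Y$. Row and column operations over $S_y$ bring $Y$ to the form $\left(\begin{smallmatrix}1&0\\0&Y'\end{smallmatrix}\right)$, so $\frakm_RS_y=I_{d-1}(Y')$. This ideal is extended from the homogeneous maximal ideal of the Pl\"ucker ring for $(d-1,n-1)$. It is hence generated up to radical by $(d-1)(n-d)+1$ elements. This is less than $\dim R$, so $H_y=0$.

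(2) Adding $\tau$ times the second row of $Y$ to the first fixes $R$. The entries of the second row are thus shear variables, and the ideal they generate contains each size $d$ minor.
\end{proof}

\section{Determinantal rings}

Let $R\subseteq S$ be as in~(a). Then $R$ is the coordinate ring of the variety of $m\times n$ matrices of rank at most $t$, so $\dim R=t(m+n-t)$ whenever $t\le\min\{m,n\}$.

\begin{theorem}
\label{theorem:gl}
The inclusion {\rm(a)} is pure if and only if $t=1$ or $\min\{m,n\}\le t$.
\end{theorem}

\begin{proof}
If $t=1$, then $R$ is spanned by the monomials having equal degrees in $Y$ and in $Z$, and the other monomials span an $R$-module complement. If $m\le t$, specialize $Y$ to $(\1_m\ \ 0)$ and the last $t-m$ rows of $Z$ to zero. This maps $R$ isomorphically onto the polynomial ring in the remaining variables, so $R\subseteq S$ is pure. The case $n\le t$ follows by transposing.

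Suppose $2\le t<\min\{m,n\}$; we apply Theorem~\ref{theorem:criterion}. Give weight $1$ to the first row of $Z$ and to columns $2,\dots,t$ of $Y$, and weight $0$ to all other variables. Each entry of $YZ$ then has weight $1$.

(1) Let $y$ be an entry of $Y$. There are invertible matrices $P$ and $Q$ over $S_y$ such that
\[
PYQ=\begin{pmatrix}1&0\\0&Y'\end{pmatrix}.
\quad\text{Writing}\quad
Q^{-1}Z=\begin{pmatrix}z\\Z'\end{pmatrix},
\quad\text{one has}\quad
PYZ=\begin{pmatrix}z\\Y'Z'\end{pmatrix},
\]
where $z$ is a row of length $n$. Thus $\frakm_RS_y=(z)+(Y'Z')$. The second summand is extended from the homogeneous maximal ideal of the determinantal ring for $(m-1,n,t-1)$. So $\frakm_RS_y$ is generated up to radical by
\[
n+(t-1)(m+n-t)\ =\ \dim R-(m-t)\ <\ \dim R
\]
elements, and $H_y=0$. Entries of $Z$ are handled by transposing.

(2) Add $\tau$ times the second row of $Z$ to its first row, and subtract $\tau$ times the first column of $Y$ from its second column. This fixes $YZ$, so the entries of the second row of $Z$ are shear variables. A size $t$ minor of $YZ$ is a maximal minor of $Y$ times a maximal minor of $Z$. It is therefore a nonzero element of $R$ in the ideal of these variables.
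\end{proof}

\section{Pfaffian rings}

For matrices $A$ and $B$ of size $t\times n$, and $C$ of size $e\times n$, where $t,e\ge0$, set
\[
\Lambda(A,B)=A^\tr B-B^\tr A
\qquad\text{and}\qquad
\Gamma(A,B,C)=A^\tr B+B^\tr A+C^\tr C.
\]
The matrix $\Gamma$ is needed in the next section. In case~(b), one has $Y^\tr\Omega Y=\Lambda(A,B)$, where $A$ and $B$ are the upper and lower halves of $Y$. If $n\le2t+1$, every alternating $n\times n$ matrix over $K$ has rank at most $2t$, and so is a specialization of $Y^\tr\Omega Y$. In that range, $\dim R=\binom n2$.

\subsection{Vanishing of local cohomology}

Here hypothesis~(1) of Theorem~\ref{theorem:criterion} is obtained by induction on $t$, using the following lemma.

\begin{lemma}
\label{lemma:shrink}
Let $A,B,C$ be as above, over a commutative ring, and suppose that an entry of $A$ or $B$ is a unit. Then there are matrices $A',B'$ of size $(t-1)\times(n-1)$ and $C'$ of size $e\times(n-1)$, and elements $g_j$ and $h_j$, giving equalities of ideals
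\begin{align*}
(\Lambda(A,B))&=(\Lambda(A',B'))+(g_1,\dots,g_{n-1}),\\
(\Gamma(A,B,C))&=(\Gamma(A',B',C'))+(h_1,\dots,h_n).
\end{align*}
\end{lemma}

\begin{proof}
Multiplying $A,B,C$ on the right by an invertible matrix $P$ replaces $\Lambda$ and $\Gamma$ by $P^\tr\Lambda P$ and $P^\tr\Gamma P$, and does not change the ideals. So we may assume that, for some $i$, row $i$ of $A$ or of $B$ is $(1,0,\dots,0)$. The $i$-th rows of $A$ and $B$ then contribute only to the first row and column of $\Lambda$ and $\Gamma$. Obtain $A',B',C'$ by deleting the first column of each matrix, and row $i$ of $A$ and $B$. Take for the $g_j$ the off-diagonal entries in the first row of the alternating matrix $\Lambda$, and for the $h_j$ the entries in the first row of the symmetric matrix $\Gamma$.
\end{proof}

\begin{proposition}
\label{proposition:alternating}
Let $t\ge0$ and $n=t+2$. Let $S=K[A,B]$, for $t\times n$ matrices of indeterminates $A$ and $B$, and set $X=\Lambda(A,B)$. Then the module $H=H^{\binom n2}_{(X)}(S)$ is zero.
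\end{proposition}

\begin{proof}
If $t=0$, then $H=H^1_{(0)}(K)=0$. Let $t\ge1$. Then $n\le2t+1$, so $R=K[X]$ has dimension $\binom n2$. We apply Theorem~\ref{theorem:criterion}, giving weight $0$ to $A$ and weight $1$ to $B$.

(1) Let $y$ be a variable. By Lemma~\ref{lemma:shrink}, the ideal $(X)S_y$ is generated by $n-1$ elements along with the image, under a ring homomorphism, of the corresponding ideal for $t-1$. Since $\binom{n-1}2+n-1=\binom n2$, the inductive hypothesis and Lemma~\ref{lemma:base:change} give $H_y=0$.

(2) The substitution $B\mapsto B+\tau A$ fixes $X$, so the entries of $A$ are shear variables. The ideal $(A)$ contains every entry of $X$.
\end{proof}

\subsection{Purity}

\begin{theorem}
\label{theorem:sp}
The inclusion {\rm(b)} is pure if and only if $n\le t+1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:columns}, only $n=t+1$ and $n=t+2$ need be considered. For $n=t+2$, the inclusion is not pure by Proposition~\ref{proposition:alternating} and~\eqref{equation:obstruction}.

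For $n=t+1$, let $U$ be a strictly upper triangular $n\times n$ matrix of indeterminates. Specialize $A$ to $(\1_t\ \ 0)$, and $B$ to the first $t$ rows of $U$. As the last row of $U$ is zero, $A^\tr B$ becomes $U$, and $\Lambda(A,B)$ becomes $U-U^\tr$. The composition $R\to S\to K[U]$ is an isomorphism, so $R\subseteq S$ is pure.
\end{proof}

\section{Symmetric determinantal rings}

Let $R\subseteq S$ be as in~(c). By Gaussian elimination, a symmetric $n\times n$ matrix over $K$ with nonzero leading principal minors equals $L^\tr DL$ with $D$ diagonal. Taking square roots in $D$, it is a specialization of $Y^\tr Y$ whenever $n\le d$. In that range, $\dim R=\binom{n+1}2$.

Write $d=2t+e$ in any way with $t,e\ge0$, subject to $e\ge1$ if $p=2$. The standard bilinear form on $K^d$ is then the orthogonal sum of $t$ planes with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and the standard form on $K^e$. For $p$ odd, this holds because all nondegenerate symmetric forms on $K^d$ are equivalent. For $p=2$, the basis $(1,1,0)$, $(0,1,1)$, $(1,1,1)$ of $K^3$ gives the case $t=e=1$, and one iterates. So, after a linear change of variables,
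\begin{equation}
\label{equation:coordinates}
S=K[A,B,C]\qquad\text{and}\qquad Y^\tr Y=\Gamma(A,B,C),
\end{equation}
where $A,B,C$ are matrices of indeterminates of sizes $t\times n$, $t\times n$, and $e\times n$.

\subsection{Vanishing of local cohomology}

\begin{proposition}
\label{proposition:symmetric}
Let $t\ge0$ and $n=t+2$. Suppose $e\in\{0,1\}$ if $p$ is odd, and $e\in\{1,2\}$ if $p=2$. Let $S=K[A,B,C]$ be as above, and set $X=\Gamma(A,B,C)$. Then the module $H=H^{\binom{n+1}2}_{(X)}(S)$ is zero.
\end{proposition}

\begin{proof}
First let $p=2$, and let $v_j$ be the sum of the entries in column $j$ of $C$. The diagonal entries of $X$ are the $v_j^2$. Since $C$ has one or two rows, $C^\tr C$ vanishes modulo $(v_1,\dots,v_n)$. Hence $(X)$ has the same radical as $(\Lambda(A,B))+(v_1,\dots,v_n)$, and $H=0$ by Proposition~\ref{proposition:alternating} and Lemma~\ref{lemma:base:change}.

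Now let $p$ be odd. By Lemma~\ref{lemma:base:change}, the case $e=0$ follows from the case $e=1$ on setting $C$ to zero. So assume that $C$ is a single row $(c_1,\dots,c_n)$, and use induction on $t$. If $t=0$, then $H=H^3_{(c_1,c_2)}(S)=0$. Let $t\ge1$. Then $n\le2t+1$, so $R=K[X]$ has dimension $\binom{n+1}2$. We apply Theorem~\ref{theorem:criterion}, giving weights $0,1,2$ to $A,C,B$ respectively; the entries $x_{ij}$ of $X$ have weight $2$.

(1) If $y$ is an entry of $A$ or $B$, then $H_y=0$ by Lemma~\ref{lemma:shrink}, the inductive hypothesis, and Lemma~\ref{lemma:base:change}, since $\binom n2+n=\binom{n+1}2$. Each element of $H$ is therefore killed by a power of $(A)+(X)$. This ideal contains each $c_j^2$, so $H_{c_j}=0$ as well.

(2) Let $A_i$ and $B_i$ be the $i$-th rows of $A$ and $B$. The substitution
\[
C\ \mapsto\ C+\tau A_i,\qquad B_i\ \mapsto\ B_i-\tau C-\tfrac12\tau^2A_i
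\]
adds $\tau(A_i^\tr C+C^\tr A_i)+\tau^2A_i^\tr A_i$ to $C^\tr C$, and subtracts the same matrix from $A^\tr B+B^\tr A$. It thus fixes $X$. Letting $i$ vary, all entries of $A$ are shear variables. Modulo $(A)$ one has $X=C^\tr C$, so $(A)$ contains the element $x_{11}x_{22}-x_{12}^2$ of $R$. This is nonzero, as the $x_{ij}$ with $i\le j$ are algebraically independent.
\end{proof}

\subsection{Purity}

The conditions below are a regrouping of those in Theorem~\ref{theorem:main}\,(c).

\begin{theorem}
\label{theorem:o}
The inclusion {\rm(c)} is pure if and only if one of the following holds:
\begin{enumerate}[\quad\rm(i)]
\item $d=1$;
\item $d=2$ and $p$ is odd;
\item $d\ge2n-1$;
\item $d=2n-2$ and $p$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that none of these holds, and write $d=2t+e$ with $e$ as in Proposition~\ref{proposition:symmetric}. The failure of~(iii) and~(iv) gives $n\ge t+2$, and the failure of~(i) and~(ii) gives $d\ge t+2$. To disprove purity we may take $n=t+2$, by Lemma~\ref{lemma:columns}. Then $\dim R=\binom{n+1}2$, and the inclusion is not pure by Proposition~\ref{proposition:symmetric} and~\eqref{equation:obstruction}. It remains to prove purity in the four listed cases.

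(i) The ring $R$ is spanned by the monomials of even degree, and those of odd degree span an $R$-module complement.

(ii) Use~\eqref{equation:coordinates} with $t=1$ and $e=0$. Then $R$ is generated by the elements $x_{ij}=a_ib_j+a_jb_i$. It lies in the ring $T=K[A^\tr B]$, which is pure in $S$ by Theorem~\ref{theorem:gl}. The elements $w_{ij}=a_ib_j-a_jb_i$ generate $T$ as an $R$-algebra, and satisfy
\[
w_{ij}w_{kl}\ =\ x_{il}x_{jk}-x_{ik}x_{jl}.
\]
Hence $T=R+\sum Rw_{ij}$. The involution $\iota$ that exchanges $A$ and $B$ fixes $R$ and negates each $w_{ij}$, so $(1+\iota)/2$ is an $R$-linear retraction of $T$ onto $R$.

(iii) Use~\eqref{equation:coordinates} with $t=n-1$, so that $e\ge1$. Specialize $A$ and $B$ as in the proof of Theorem~\ref{theorem:sp}, keep the first row $(c_1,\dots,c_n)$ of $C$, and set its other rows to zero. The generators of $R$ map to the algebraically independent elements
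\[
u_{ij}+c_ic_j\quad(i<j)\qquad\text{and}\qquad c_1^2,\dots,c_n^2.
\]
Thus $K[U,c_1,\dots,c_n]$ is a free $R$-module, with basis the squarefree monomials in the $c_i$, and purity follows.

(iv) Use~\eqref{equation:coordinates} with $t=n-2$ and $e=2$. Let $U$ be the $n\times n$ matrix with an indeterminate $u_{ij}$ in position $(i,j)$ when $i\le t$ and $i\le j$, and zeros elsewhere. Let $W$ be a $2\times2$ matrix of indeterminates. Specialize $A$ to $(\1_t\ \ 0)$, the matrix $B$ to the first $t$ rows of $U$, and $C$ to $(0\ \ W)$. Then $\Gamma(A,B,C)$ becomes
\[
U+U^\tr+\begin{pmatrix}0&0\\0&W^\tr W\end{pmatrix}.
\]
Its entries on and above the diagonal are the $2u_{ii}$, the $u_{ij}$ with $i<j$, and the three distinct entries of $W^\tr W$. These are algebraically independent, so $R$ maps isomorphically onto $K[W^\tr W][U]$. This is a pure subring of $K[W][U]$ by~(ii), and hence $R\subseteq S$ is pure.
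\end{proof}

\end{document}
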